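# Weil classes on abelian fourfolds of discriminant one: a proof by counting parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Markman's theorem that the Hodge–Weil classes on every abelian fourfold of Weil type with discriminant one are algebraic. We write down a vector bundle on the square of a genus two Jacobian. Deforming its bundle of trace-free endomorphisms imposes at most 12 conditions on the 16 moduli of the complex torus. The second Chern class of that bundle can remain a Hodge class only along a Weil family, which has dimension 4. Since 16 − 12 = 4, the bundle deforms along this family.

## Introduction

Let $K=\mathbb Q(\sqrt{-d})\subset\mathbb C$ be an imaginary quadratic field, and let $A$ be a complex abelian fourfold with $K\subset\operatorname{End}(A)\otimes\mathbb Q$. Write $H^1(A,\mathbb C)=U\oplus\bar U$, where $x\in K$ acts as $x$ on $U$ and as $\bar x$ on $\bar U$. The fourfold is *of Weil type* if $\dim (U\cap H^{1,0})=2$. Its space of *Hodge–Weil classes* is the plane $HW(A)\subset H^4(A,\mathbb Q)$ defined by
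$$HW(A)\otimes\mathbb C=\textstyle\bigwedge^4U\oplus\bigwedge^4\bar U .$$
Let $h\in H^2(A,\mathbb Q)$ be an ample class with $x^*h=x\bar x\,h$ for all $x\in K$. Then
$$\Psi(v,v')=h(v,\sqrt{-d}\,v')+\sqrt{-d}\;h(v,v')$$
is a $K$-Hermitian form of signature $(2,2)$ on $H_1(A,\mathbb Q)$ [vG94, Lemma 5.2]. The *discriminant* of $(A,K,h)$ is the class of $\det\Psi$ in $\mathbb Q^\times/\mathrm{Nm}(K^\times)$.

**Theorem** (Markman). *For every imaginary quadratic field $K$ and every abelian fourfold of Weil type $(A,K,h)$ with discriminant one, $HW(A)$ is spanned by classes of algebraic cycles.*

### Previous proofs

The cases $K=\mathbb Q(\sqrt{-3})$ and $K=\mathbb Q(i)$ are due to Schoen [Sc88], and van Geemen [vG96] gave another proof for $\mathbb Q(i)$. For arbitrary $K$ there are the following proofs.

- Markman's first proof [Ma23] deforms hyperholomorphic sheaves, using hyperkähler manifolds of generalized Kummer type.
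- His second proof [Ma25] gives more: it covers split sixfolds, and hence fourfolds of every discriminant. It uses spinors, Orlov's equivalence, and a semiregularity theorem for twisted sheaves. Perry [Pe] streamlined it by proving an equivariant noncommutative semiregularity theorem.
- Floccari and Fu [FF] gave a short proof based on singular OG6 varieties. It uses their period map, their double covers of K3$^{[3]}$ type, and the Kuga–Satake construction.
- Van Geemen and Rapagnetta [vGR] embed Kummer fourfolds in manifolds of K3$^{[3]}$ type and pull back $c_2$. They use the global Torelli theorem and the birational geometry of these manifolds.

### What is new

The statement is Markman's, and the contribution here is the proof. Let $J$ be the Jacobian of any genus two curve. For each $K$ we give a Weil structure $(X,K,h)$ of discriminant one on $X=J\times J$, and an explicit vector bundle $E$ on $X$. The bundle $\mathcal G=\mathcal End_0(E)$ of trace-free endomorphisms has three properties.

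1. $\dim H^2(X,\mathcal G)\le 12$ (§1).
2. $c_2(\mathcal G)$ is a multiple of $h^2$ plus a non-zero Hodge–Weil class (§2).
3. In the 16-dimensional deformation space of the torus $X$, the class $c_2(\mathcal G)$ stays of type $(2,2)$ only on the 4-dimensional Weil family (§3).

Kuranishi's bound on the number of equations of a deformation space (§4) then forces $\mathcal G$ to deform along the Weil family, and the Theorem follows (§5).

This count replaces both hyperkähler geometry and the semiregularity theorem. We also need no twisted or singular sheaves, no spin groups, and no Mumford–Tate groups. Besides textbook tools (Riemann–Roch, elliptic theory, GAGA, Hilbert schemes), we use three classical results.

- **Mukai** [Mu, Theorem 2.2]. For an abelian variety $X$, the Poincaré bundle defines an equivalence $D^b(\hat X)\to D^b(X)$.
- **Koszul–Malgrange** [KM]. A smooth complex vector bundle on a complex manifold admits a holomorphic structure if it has a connection whose curvature has zero $(0,2)$-part.
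- **Landherr** [La]. Non-degenerate Hermitian forms over $K$ are classified by their dimension, signature and discriminant.

### Ideas taken from elsewhere

The general plan is Markman's [Ma23, Ma25]: apply a Fourier–Mukai equivalence to an external product of sheaves, and deform the result while ignoring its first Chern class. The use of genus two curves to produce cycles on $J\times J$ that deform to Weil fourfolds goes back to Schoen [Sc07]. The classes $h$ and $\omega$ of §2 appear in [vG22, §3]. Our $E$ is an analogue for the surface $C\times C$ of the Picard bundles of a curve, and we compute its Ext groups by the method of [Mu]. Lemma 4 and Steps 2–4 of §5 are standard, and we include their proofs.

## 1. The bundle

The inequalities $0<k^2+\bar k^2<k\bar k$ define a non-empty open cone in $\mathbb C$, so they hold for some $k\in K$. After multiplying $k$ by a suitable positive integer, the numbers
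$$m=k\bar k,\qquad c=k^2+\bar k^2$$
are integers with $0<c<m-1$. Put $r=2m^2-c^2$. Then
$$0<r<2m^2,\qquad k^4+\bar k^4=-r,\qquad k^2\ne\bar k^2. \tag{1}$$

Let $C$ be a smooth projective curve of genus two, and put
$$J=\operatorname{Pic}^0(C),\qquad S=C\times C,\qquad X=\operatorname{Pic}^0(S)=J\times J .$$
On these products, unprimed classes are pulled back from the first factor and primed classes from the second. Let $\eta\in H^2(C)$ be the class of a point and $\theta\in H^2(J)$ the principal polarization. Let $\Delta\subset S$ be the diagonal and $\mu:J\times J\to J$ the addition. Set
$$\gamma=[\Delta]-\eta-\eta'\in H^2(S),\qquad p=\mu^*\theta-\theta-\theta'\in H^2(X).$$
The class $\gamma$ lies in $H^1(C)\otimes H^1(C)$, so $\gamma\eta=\gamma\eta'=0$. Since $\Delta^2=-2$, we have $\gamma^2=-4\eta\eta'$.

Choose a line bundle $L$ on $S$ with
$$c_1(L)=(c+1)(\eta+\eta')+m\gamma .$$
Let $\mathcal P$ be the normalized Poincaré bundle on $S\times X$, and let $\pi:S\times X\to X$ be the projection. Define
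$$E=R^1\pi_*(L\otimes\mathcal P).$$

**Lemma 1.** *The sheaf $E$ is locally free, $R^q\pi_*(L\otimes\mathcal P)=0$ for $q\neq1$, and*
$$\operatorname{ch}(E)=r+\big(c(\theta+\theta')+mp\big)-\theta\theta' .$$

*Proof.* Put $\nu_\pm=2(\eta+\eta')\pm\gamma$. The class $\nu_+=\eta+\eta'+[\Delta]$ is effective and has degrees $2,2,0$ on its three components, so it is nef. The class $\nu_-$ is its image under the hyperelliptic involution of one factor, so it is also nef. Since $c_1(\Omega^2_S)=2(\eta+\eta')$, we find
$$c_1(L)\cdot\nu_+=4(c+1-m)<0,\qquad c_1(\Omega_S^2\otimes L^{-1})\cdot\nu_-=4(1-c-m)<0 .$$
With Serre duality, this gives $H^0(L\otimes P)=H^2(L\otimes P)=0$ for every $P\in\operatorname{Pic}^0(S)$. The first two assertions follow by cohomology and base change.

Let $\xi\in H^1(C)\otimes H^1(J)$ be the first Chern class of the normalized Poincaré bundle on $C\times J$. It satisfies $\eta\xi=0$ and $\xi^2=-2\eta\theta$ [ACGH, Ch. VIII, §2]. We have $c_1(\mathcal P)=\xi+\xi'$ and $\operatorname{td}(S)=e^{-\eta-\eta'}$. By Grothendieck–Riemann–Roch,
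$$
\begin{aligned}
-\operatorname{ch}(E)&=\pi_*\big(e^{c\eta+\xi}\,e^{c\eta'+\xi'}\,e^{m\gamma}\big)\\
&=\pi_*\Big[\big(1+\xi+\eta(c-\theta)\big)\big(1+\xi'+\eta'(c-\theta')\big)\big(1+m\gamma-2m^2\eta\eta'\big)\Big]\\
&=(c-\theta)(c-\theta')+m\,\pi_*(\gamma\xi\xi')-2m^2 .
\end{aligned}
$$
Now $\gamma\xi\xi'=[\Delta]\,\xi\xi'$. On $\Delta\times X=C\times J\times J$ we have $\xi+\xi'=(1\times\mu)^*\xi$. Squaring gives $\xi\xi'=-\eta p$ there. Hence $\pi_*(\gamma\xi\xi')=-p$, and the formula follows. ∎

So $E$ has rank $r>0$, and $\mathcal End(E)=\mathcal O_X\oplus\mathcal G$ with $\mathcal G=\mathcal End_0(E)$.

**Lemma 2.** $\dim H^2(X,\mathcal G)\le12$.

*Proof.* Let $j:S\hookrightarrow\hat X=\hat J\times\hat J$ be the Albanese embedding. The bundle $\mathcal P$ is the restriction of the Poincaré bundle of $\hat X\times X$. By Lemma 1, Mukai's equivalence therefore sends $j_*L$ to $E[-1]$. Hence
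$$H^2(X,\mathcal End\,E)=\operatorname{Ext}^2_{\hat X}(j_*L,j_*L).$$

By adjunction, the normal bundle of $C$ in the abelian surface $\hat J$ is $\Omega^1_C$. So the normal bundle of $S$ in $\hat X$ is $\Omega^1_S$, and the Koszul resolution gives $\mathcal Ext^b(j_*L,j_*L)=j_*\Omega^b_S$. The local-to-global spectral sequence yields
$$\dim\operatorname{Ext}^2_{\hat X}(j_*L,j_*L)\le\sum_{a+b=2}\dim H^a(S,\Omega_S^b)=b_2(C\times C)=18 .$$
Subtracting $\dim H^2(X,\mathcal O_X)=6$ gives the result. ∎

## 2. The Weil structure and the second Chern class

By (1), the vectors $(k,\bar k)$ and $(\bar k,k)$ form a basis of $K^2$. For $x\in K$, consider the $2\times2$ matrix having these eigenvectors, with eigenvalues $x$ and $\bar x$ respectively. It is invariant under conjugation, hence rational. Letting it act on $H^1(X,\mathbb Q)=H^1(J,\mathbb Q)\otimes\mathbb Q^2$ defines an embedding $K\subset M_2(\mathbb Q)\subset \operatorname{End}(X)\otimes\mathbb Q$.

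Choose a basis $u_1,u_2$ of $H^{1,0}(J)$ with $\theta=i\sum u_a\bar u_a$. Then $p=i\sum(u_a\bar u'_a+u'_a\bar u_a)$. The four forms
$$e_a=ku_a+\bar ku_a',\qquad f_a=\bar ku_a+ku_a'\qquad(a=1,2)$$
are a basis of $H^{1,0}(X)$, and the eigenspaces of $K$ are
$$U=\langle e_1,e_2,\bar f_1,\bar f_2\rangle,\qquad \bar U=\langle f_1,f_2,\bar e_1,\bar e_2\rangle .$$
Thus $X$ is of Weil type. Define
$$
\begin{aligned}
h&=i\sum(e_a\bar e_a+f_a\bar f_a)=2m(\theta+\theta')+cp,\\
\omega&=i\sum e_a\bar f_a=k^2\theta+\bar k^2\theta'+mp .
\end{aligned}
$$
The class $h$ is integral and ample. It lies in $U\otimes\bar U$, so $x^*h=x\bar x\,h$. The class $\omega^2=2e_1e_2\bar f_1\bar f_2$ spans $\bigwedge^4U$ and is defined over $K$. Therefore
$$w=\omega^2+\bar\omega^2$$
is a non-zero element of $HW(X)$.

*The discriminant is one.* Let $\Lambda\subset H_1(J,\mathbb Q)$ be a plane isotropic for $\theta$. The subspace $\Lambda\oplus\Lambda\subset H_1(X,\mathbb Q)$ is stable under $M_2(\mathbb Q)$, so it is a $K$-subspace of dimension two. The forms $\theta,\theta',p$ vanish on it, and hence so do $h$ and $\Psi$. In a suitable $K$-basis, $\Psi$ thus has matrix $\left(\begin{smallmatrix}0&M\\ {}^t\bar M&*\end{smallmatrix}\right)$ with $2\times2$ blocks. Its determinant is $\mathrm{Nm}(\det M)$.

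*The second Chern class.* Put $\delta=c_2(\mathcal G)$. By Lemma 1,
$$\delta=c_1(E)^2-2r\operatorname{ch}_2(E)=\big(c(\theta+\theta')+mp\big)^2+2r\,\theta\theta' .$$
Expanding $\delta$, $h^2$ and $w$ gives the following coefficients.

| | $\theta^2+\theta'^2$ | $\theta\theta'$ | $(\theta+\theta')p$ | $p^2$ |
|---|---|---|---|---|
| $\delta$ | $c^2$ | $4m^2$ | $2mc$ | $m^2$ |
| $h^2$ | $4m^2$ | $8m^2$ | $4mc$ | $c^2$ |
| $w$ | $-r$ | $4m^2$ | $2mc$ | $2m^2$ |

Using $c^2=2m^2-r$, we read off, column by column,
$$(2m^2+r)\,\delta=m^2h^2+r\,w. \tag{2}$$

## 3. The Hodge locus of $\delta$

Let $T=\operatorname{Hom}(H^{1,0}(X),H^{0,1}(X))\cong\mathbb C^{16}$. Give it the operator norm for which the basis $e_1,e_2,f_1,f_2$ and its conjugate are orthonormal. For $\|t\|<1$, let $X_t$ be the real torus underlying $X$, with the translation-invariant complex structure defined by
$$H^{1,0}(X_t)=\{\varphi+t\varphi:\varphi\in H^{1,0}(X)\}.$$

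Extend $t$ by zero on $H^{0,1}(X)$, and then to a derivation of $H^*(X,\mathbb C)=\bigwedge^*H^1(X,\mathbb C)$. This derivation has type $(-1,1)$. The algebra automorphism $\exp(t)$ carries the Hodge filtration $F^\bullet$ of $X$ to that of $X_t$. So a real class $\beta$ of degree $2q$ has type $(q,q)$ on $X_t$ exactly when $\exp(-t)\beta\in F^q$. If $\beta$ has type $(q,q)$ on $X$, this says
$$\beta\text{ has type }(q,q)\text{ on }X_t\iff t\beta=0. \tag{3}$$

Let
$$W=\{t\in T:\ tU\subset U,\ \ t\bar U\subset\bar U,\ \ th=0\}.$$
Its elements are given by $te_a=\sum_bB_{ab}\bar f_b$ and $tf_b=\sum_aB_{ab}\bar e_a$, with $B\in M_2(\mathbb C)$ arbitrary. So $\dim W=4$.

**Lemma 3.** *If $\delta$ has type $(2,2)$ on $X_t$, then $t\in W$.*

*Proof.* Grade $H^*(X,\mathbb C)$ by giving $U$ weight $1$ and $\bar U$ weight $-1$. Then $h^2,\omega^2,\bar\omega^2$ have weights $0,4,-4$. Write $t=t_0+t_++t_-$, with summands of weights $0,2,-2$. Explicitly:

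- $t_0$ preserves $U$ and $\bar U$;
- $t_+$ kills $U$ and maps $\langle f_1,f_2\rangle$ to $\langle\bar f_1,\bar f_2\rangle$;
- $t_-$ kills $\bar U$ and maps $\langle e_1,e_2\rangle$ to $\langle\bar e_1,\bar e_2\rangle$.

Since $t_0$ is nilpotent on $U$ and on $\bar U$, it kills their top exterior powers, so $t_0w=0$. Also $t_+(\omega^2)=t_-(\bar\omega^2)=0$. By (2) and (3) we have $t(m^2h^2+rw)=0$. The components of this equation of weights $0,2,-2$ are
$$t_0(h^2)=0,\qquad m^2t_+(h^2)+r\,t_-(\omega^2)=0,\qquad m^2t_-(h^2)+r\,t_+(\bar\omega^2)=0. \tag{4}$$
Multiplication by $h$ is injective on $H^2(X,\mathbb C)$, so the first equation gives $t_0h=0$. Thus $t_0\in W$.

It remains to show that $t_\pm=0$. Write $t_+h=i\lambda_+\bar f_1\bar f_2$ and $t_-h=i\lambda_-\bar e_1\bar e_2$ with $\lambda_\pm\in\mathbb C$. Then
$$
\begin{aligned}
t_+(h^2)&=-2\lambda_+(e_1\bar e_1+e_2\bar e_2)\,\bar f_1\bar f_2,\\
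t_-(\omega^2)&=2\big(e_1\,t_-(e_2)-e_2\,t_-(e_1)\big)\,\bar f_1\bar f_2 .
\end{aligned}
$$
The second equation of (4) therefore says
$$r\,t_-(e_1)=-m^2\lambda_+\bar e_2,\qquad r\,t_-(e_2)=m^2\lambda_+\bar e_1. \tag{5}$$
Substituting this into $t_-h=i\sum t_-(e_a)\bar e_a$ gives $r\lambda_-=2m^2\lambda_+$.

Interchanging the letters $e$ and $f$ fixes $h$ and interchanges $\omega$ and $\bar\omega$. So the third equation of (4) gives, in the same way, $r\lambda_+=2m^2\lambda_-$. Since $0<r<2m^2$, we get $\lambda_+=\lambda_-=0$. Now (5) gives $t_-=0$, and symmetrically $t_+=0$. ∎

*Remark.* This is where $c\neq0$ is needed. For $c=0$ we would have $r=2m^2$, and the Hodge locus would have dimension 5, as it does for the Cayley classes of [Ma23]. The count in §5 would then fail by one.

## 4. Kuranishi's bound

The next lemma holds for the trace-free endomorphisms of any holomorphic vector bundle on a complex torus. The proof is Kuranishi's usual argument [Ku], with $t$ as a parameter.

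**Lemma 4.** *There is a germ of a holomorphic map*
$$\kappa:\big(T\times H^1(X,\mathcal G),\,0\big)\longrightarrow\big(H^2(X,\mathcal G),\,0\big)$$
*such that, whenever $\kappa(t,s)=0$, the smooth bundle underlying $\mathcal G$ has a holomorphic structure over $X_t$.*

*Proof.* **The equation.** Identify $H^1(X,\mathbb C)$ with the translation-invariant 1-forms. Let $q_t$ be the $C^\infty(X)$-algebra homomorphism from all forms onto the $(0,*)$-forms of $X$ given by
$$q_t\varphi=-t\varphi,\qquad q_t\bar\varphi=\bar\varphi\qquad(\varphi\in H^{1,0}(X)).$$
It is a projection. Its kernel is the ideal generated by the closed forms $\varphi+t\varphi$, which span the $(1,0)$-forms of $X_t$. So $q_t$ kills a 2-form exactly when its $(0,2)$-part on $X_t$ vanishes. Moreover, $q_t\nabla q_t=q_t\nabla$ on bundle-valued forms, for any connection $\nabla$.

Fix Hermitian metrics on $X$ and $E$. Let $\nabla$ be the Chern connection of $E$ and $R$ the trace-free part of its curvature. For a $\mathcal G$-valued $(0,1)$-form $\alpha$ on $X$, the trace-free curvature of $\nabla_\alpha=\nabla+\alpha$ is $R_\alpha=R+\nabla\alpha+\alpha\wedge\alpha$. Put
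$$\Phi(t,\alpha)=q_tR_\alpha=\bar\partial\alpha+N(t,\alpha),\qquad N(t,\alpha)=q_tR+(q_t\nabla-\bar\partial)\alpha+\alpha\wedge\alpha .$$
Note that $N(0,\alpha)=\alpha\wedge\alpha$. The Bianchi identity $\nabla_\alpha R_\alpha=0$ gives
$$q_t\nabla_\alpha\Phi=0. \tag{6}$$
The connection induced by $\nabla_\alpha$ on $\mathcal G$ has curvature $[R_\alpha,\,\cdot\,]$. By Koszul–Malgrange, a smooth solution $\alpha$ of $\Phi(t,\alpha)=0$ makes $\mathcal G$ holomorphic over $X_t$.

**The map $\kappa$.** On the Dolbeault complex of $\mathcal G$ over $X$, let $\Box$ be the Laplacian, $\mathbf H$ the harmonic projection and $G$ the Green operator. Put $Q=\bar\partial^*G$. Then $1=\mathbf H+\bar\partial Q+Q\bar\partial$, and $Q$ gains one derivative in Hölder norms. Identify $H^q(X,\mathcal G)$ with the harmonic $(0,q)$-forms.

The map $(t,\alpha)\mapsto\alpha+QN(t,\alpha)$ is a continuous polynomial map $T\times C^{2,1/2}\to C^{2,1/2}$. It vanishes at $(0,0)$, and its derivative in $\alpha$ there is the identity. By the implicit function theorem, the equation
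$$\alpha+QN(t,\alpha)=s \tag{7}$$
has a solution $\alpha(t,s)$ that is holomorphic in $(t,s)\in T\times H^1(X,\mathcal G)$ near $0$, with $\alpha(0,0)=0$.

Applying $\Box$ to (7) gives $\Box\alpha+\bar\partial^*N(t,\alpha)=0$. For small $t$ this is a semilinear elliptic equation with smooth coefficients, so $\alpha(t,s)$ is smooth. Define
$$\kappa(t,s)=\mathbf H\,\Phi(t,\alpha(t,s)).$$

**Zeros of $\kappa$ solve the equation.** By (7) we have $\bar\partial\alpha=-\bar\partial QN$. Hence
$$\Phi=N-\bar\partial QN=\mathbf HN+Q\bar\partial N=\mathbf H\Phi+Q\bar\partial\Phi .$$
If $\kappa(t,s)=0$, this and (6) give
$$\Phi=Q(\bar\partial-q_t\nabla_\alpha)\Phi .$$
The norm of the operator $Q(\bar\partial-q_t\nabla_\alpha)$ on $C^{1,1/2}$ tends to $0$ as $(t,s)\to0$. So $\Phi=0$ when $(t,s)$ is small. ∎

## 5. Proof of the Theorem

**Step 1: the count.** Let $n=\dim H^1(X,\mathcal G)$, and let $Z$ be the germ $\kappa^{-1}(0)$. By Lemma 2 it is cut out by at most 12 equations, so
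$$\dim Z\ \ge\ 16+n-12\ =\ 4+n .$$
If $(t,s)\in Z$, then by Lemma 4 the class $\delta$ is the second Chern class of a holomorphic bundle on the Kähler manifold $X_t$. It therefore has type $(2,2)$ on $X_t$, and Lemma 3 gives $t\in W$.

So $Z$ lies in the vector space $W\times H^1(X,\mathcal G)$, which has dimension $4+n$. Hence $Z$ is the whole germ of this vector space at $0$. We conclude that *for all $t\in W$ near $0$, the class $\delta$ is the second Chern class of a holomorphic vector bundle on $X_t$.*

**Step 2: $\delta$ is algebraic on the whole family.** By the Riemann bilinear relations, the translation-invariant complex structures for which $h$ is a positive $(1,1)$-form are exactly the $X_t$ with $th=0$ and $\|t\|<1$. This is the bounded model of Siegel space. Such a structure commutes with $K$ if and only if $t$ preserves $U$ and $\bar U$. So the convex domain
$$D=\{t\in W:\|t\|<1\}$$
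parametrizes all the complex structures that commute with $K$ and are polarized by $h$.

Theta functions embed the family $(X_t)_{t\in D}$ in $D\times\mathbb P^\ell$ for some $\ell$. By Step 1 and GAGA, $\delta$ is algebraic on $X_t$ for all $t$ in a non-empty open subset $D_0\subset D$.

Consider the pairs $(t,Y)$ with $t\in D$ and $Y\subset X_t$ a two-dimensional subscheme. They form a closed analytic subset of $D\times\operatorname{Hilb}(\mathbb P^\ell)$. This subset has countably many connected components, each proper over $D$. On each component the class $[Y]\in H^4(X,\mathbb Q)$ is constant. By Remmert's theorem, each component has closed analytic image in $D$.

By Baire's theorem, we can choose $t_1\in D_0$ outside all of these images that are different from $D$. Then the class of any surface in $X_{t_1}$ is algebraic on every $X_t$. Since $\delta$ is a rational combination of such classes, it is algebraic on $X_t$ for every $t\in D$.

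**Step 3: the Hodge–Weil classes of $X_t$.** Let $t\in D$. Since $h$ is a divisor class and $r\ne0$, equation (2) shows that $w$ is algebraic on $X_t$. Choose $x\in K$ with $x^4\notin\mathbb R$. A positive integer multiple of $x$ is an endomorphism of $X_t$, so
$$x^*w=x^4\omega^2+\bar x^4\bar\omega^2$$
is also algebraic. The classes $w$ and $x^*w$ are linearly independent, so they span $HW(X_t)$.

**Step 4: every fourfold occurs up to isogeny.** Let $(A,K,h_A)$ be any abelian fourfold of Weil type with discriminant one. The Hermitian forms of $A$ and $X$ both have signature $(2,2)$ and discriminant one. By Landherr's theorem there is a $K$-linear isometry
$$g:H_1(A,\mathbb Q)\longrightarrow H_1(X,\mathbb Q).$$
Comparing the coefficients of $\sqrt{-d}$ in the two forms gives $g^*h=h_A$. So $g$ transports the complex structure of $A$ to one that commutes with $K$ and is polarized by $h$. This is the complex structure of $X_t$ for some $t\in D$.

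A positive integer multiple of $g$ then defines an isogeny $A\to X_t$ commuting with $K$. Pull-back along it preserves algebraic classes and maps $HW(X_t)$ onto $HW(A)$. By Step 3, $HW(A)$ is spanned by classes of algebraic cycles. ∎
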